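# Fractal clusters of the immobile reactant in diffusion controlled A+B reactions: Exact exponents of the correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the reaction A+B→0 at equal densities on lattices of dimension $d=1,2,3$, when A diffuses and B does not move. Simulations show that the surviving B particles bunch together much more tightly than the A particles. We prove this and find the law of the bunching. For every $r$ between the lattice spacing and the diffusion length $\sqrt t$, a box of size $r$ contains a B with probability of order $(r/\sqrt t)^{d/2}$, and an occupied box holds of order $r^{d/2}$ of them. The immobile clusters are therefore fractals of dimension $d/2$. Suitably averaged, the B-B correlation function is of order $(r/\sqrt t)^{-d/2}$ and the A-B function is of order $(r/\sqrt t)^{2-d/2}$, while the A-A function stays bounded. The estimates are sharp up to constant factors and hold with or without excluded volume.

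## I. Introduction

The slow kinetics of the A+B reaction in low dimensions has been studied since the work of Ovchinnikov and Zeldovich [1] and of Toussaint and Wilczek [2]. Fluctuations in the initial densities cause the two species to segregate, and below four dimensions the density falls as $t^{-d/4}$. For equal mobilities, Bramson and Lebowitz proved this law [3] and described the spatial pattern [4]. The two densities follow the positive and negative parts of a smooth Gaussian field, so a domain has no internal structure below the diffusion length.

The pattern changes when one reactant is immobile, as can happen in surface reactions. Argyrakis and Kopelman [5] simulated this case in one and two dimensions. They found the usual decay exponent, but the immobile species collected in small, dense clusters, especially in two dimensions. They did not give a law for the clusters or for the correlation functions. In one dimension, Leyvraz and Redner [6] had earlier reported, without a rigorous proof, that the gaps between neighboring immobile particles are distributed as $x^{-3/2}$ (see also [7]). This corresponds to a Cantor set of dimension 1/2. The same dimension occurs in Sinai's analysis of a related static problem, the convex minorant associated with integrated Brownian motion [8].

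Mathematicians know the immobile case as the parking model [9]. Lower bounds on its density were obtained in [10,11]. Recently Bou-Rabee and Panagiotis [12] proved that, for independent walkers in discrete time and $d\le3$, the density is of order $t^{-d/4}$. They also showed that a fixed site is closer to an A than to a B with probability tending to one. These theorems leave open how the B particles are arranged below the diffusion length.

We determine that arrangement here. Write $\xi=r/\sqrt t$, and let $\asymp$ mean equality up to constant factors. We prove that the position-position correlation functions obey

$$C_{BB}\asymp\xi^{-d/2},\qquad C_{AB}\asymp\xi^{\,2-d/2},\qquad C_{AA}\le C\tag{1}$$

from the lattice spacing up to the diffusion length. The first two are averaged over a shell of radius of order $r$, and the second also over times of order $t$. We also obtain the order of every moment of the number of B particles in a box, the Hausdorff dimension $d/2$ of the limiting clusters, and the gap exponent of [6]. We know of no earlier proof of the exponents in (1) in any dimension, and of no prediction of them for $d=2,3$.

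Section II defines the model and establishes two lemmas. Section III treats the density, the clusters and the correlation functions. Section IV is a summary.

## II. Method of analysis

**The model.** Let $d\in\{1,2,3\}$. Each site of $\mathbb Z^d$ carries an integer charge $\eta_t(x)$. Its positive part $a_t(x)$ counts A particles and its negative part $b_t(x)$ counts B particles. One unit of charge passes from $y$ to a neighbor $z$ at rate $g(\eta(y),\eta(z))/2d$, so an A that lands on a B annihilates with it. We allow two rules:

- **(E)** Excluded volume: $g(m,m')=\mathbf 1\{m\ge1,\ m'\le0\}$, with $\eta_0\le1$.
- **(I)** Independent walkers: $g(m,m')=\max(m,0)$.

The initial charges are independent and identically distributed, have mean zero, are not identically zero, and satisfy $Ee^{\epsilon|\eta_0(x)|}<\infty$ for some $\epsilon>0$. The system of [5], run in continuous time, is (E) with charges $+1$ and $-1$ each having probability 0.4.

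Let $Q_r=[-r,r]^d\cap\mathbb Z^d$, with $r$ a positive integer. We write $\eta(f)=\sum_xf(x)\eta(x)$ and $\eta(Q)=\eta(\mathbf 1_Q)$, and likewise for other fields. Set

$$U_t(x)=\int_0^ta_s(x)\,ds,\qquad \Delta f(y)=\frac1{2d}\sum_{z\sim y}[f(z)-f(y)],\qquad P_s=e^{s\Delta}.$$

For random variables $\|\cdot\|_n$ is the $L^n$ norm, and for functions on the lattice it is the $\ell^n$ norm. Constants $c,C>0$ may change from line to line. They depend only on $d$, the rule, the initial law and any indicated parameter. We fix cutoff functions $0\le\psi_R\le1$, equal to 1 on $Q_R$ and to 0 outside $Q_{2R}$, with $|\nabla\psi_R|\le C/R$ and $|\Delta\psi_R|\le C/R^2$.

We compute on a periodic lattice much larger than all boxes involved. No constant depends on its side, and the results on $\mathbb Z^d$ follow by letting the side tend to infinity. Moments converge in this limit because $b_t\le b_0$ and $a_t$ is dominated by the system without B particles.

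We use four elementary facts.

**(P1)** The number $b_t(x)$ is nonincreasing in $t$. If $b_t(x)>0$, then $a_s(x)=0$ for all $s\le t$. Charge is conserved, so the species have a common density $\rho(t)=Ea_t(0)=Eb_t(0)$.

**(P2)** Give each directed bond a Poisson clock with rings $(u,w)$ of intensity $du\,dw/2d$, $w>0$. A ring produces a jump if $w\le g$. The function $g$ increases in its first argument and decreases in its second. Hence two ordered configurations driven by the same clocks remain ordered.

**(P3)** The generator $\mathcal L$ satisfies

$$\mathcal L\,\eta(f)=a(\Delta f),\qquad \mathcal L\,e^{\eta(f)}\le e^{\eta(f)}\,a(e^{-f}\Delta e^{f}).$$

Under (I) both are identities. Under (E) we have $g=a(y)-a(y)a(z)$. The product term cancels between the two directions of a bond in the first formula. In the second it contributes a nonpositive multiple of $e^\delta+e^{-\delta}-2$, where $\delta=f(z)-f(y)$.

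**(P4)** If $|\theta|\,\|f\|_\infty\le c$, then $Ee^{\theta\eta_0(f)}\le e^{C\theta^2\|f\|_2^2}$. In particular $P(|\eta_0(f)|>\lambda)\le Ce^{-c\lambda/\|f\|_2}$.

**Test functions.** Let $p_s(y)$ be the transition probability of the free walk from 0 to $y$. Let $q^R_s(y)$ be that of the walk killed on leaving $Q_{8R}$. We use the standard estimates [13]

- $p_s(y)\le Cs^{-d/2}$ for $s>0$, with an additional factor $e^{-c|y|/\sqrt s}$ for $s\ge1/2$;
- $q^R_s\ge cR^{-d}$ on $Q_{4R}$ for $R^2/2\le s\le R^2$.

Define

$$G^R_s=\int_0^{\min(s,R^2)}q^R_v\,dv,\qquad G^R=G^R_{R^2},\qquad h_R=R^{d/2-2}G^R .$$

We have $\Delta q^R_v=\partial_vq^R_v$ in $Q_{8R}$, and $\Delta q^R_v\ge0=q^R_v$ outside. Thus, on the whole lattice,

$$\Delta G^R_s\ge q^R_{\min(s,R^2)}-\delta_0.\tag{2}$$

Integrating the kernel bounds gives

$$h_R\le CR^{-1/2},\qquad h_R\ge cR^{-d/2}\ \text{ on }Q_{4R}.\tag{3}$$

We also have, for $R\le R'$,

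$$\langle h_R,h_{R'}\rangle\le C(R/R')^{1/4},\qquad \|h_R(\cdot-z)-h_R\|_2\le C(|z|/R)^{1/4}.\tag{4}$$

The first inequality follows by integrating

$$\langle q^R_v,q^{R'}_{v'}\rangle\le p_{v+v'}(0)\le Cv^{-d/4+1/8}\,v'^{\,-d/4-1/8}.$$

For the second, note that $\|q^R_v\|_2\le Cv^{-d/4}$. The spectral theorem gives $\langle q^R_v,-\Delta q^R_v\rangle\le Cv^{-1}\|q^R_{v/2}\|_2^2$. A shift by $z$ therefore changes $q^R_v$ in norm by at most

$$Cv^{-d/4}\min(1,|z|/\sqrt v)\le C|z|^{1/4}v^{-d/4-1/8}.$$

These powers are integrable at zero because $d\le3$.

**The effect of one surviving B.** Fix $r$ and $t$, and put $R_j=10^jr$. Let $\mathcal F_k$ be generated by the initial charges outside $Q_{R_k}$ and by the entire clocks of all bonds with an endpoint outside $Q_{R_k}$. For $k\ge1$ with $R_{k-1}^2\le t/2$, set

$$S_k=\sum_{j=0}^{k-1}\Big[R_j^{-d/2}\,b_t(Q_{R_j})+R_j^{-2-d/2}\,U_{t/2}(Q_{3R_j})\Big].$$

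The first lemma says that a single survivor limits both the number of B particles and the traffic of A particles around it, whatever happens outside. It is a stochastic, many-scale analogue of the growth bound at a contact point in the obstacle problem [14]. The link between this reaction and an obstacle (optimal stopping) problem appears in [12].

**Lemma 1.** *For $\lambda\ge0$,*

$$P\big(b_t(Q_r)\ge1,\ S_k\ge Ck+\lambda\ \big|\ \mathcal F_k\big)\le Ce^{-c\lambda}.$$

*Proof.* For $0\le u\le t$ let $H_u=\sum_{j<k}R_j^{d/2-2}G^{R_j}_{t-u}$. This function is nonincreasing in $u$, with $H_0=\sum_{j<k}h_{R_j}$ and $H_t=0$. By (2), away from the origin,

$$(\partial_u+\Delta)H_u\ge c\,\mathbf 1\{u<t/2\}\sum_{j<k}R_j^{-2-d/2}\,\mathbf 1_{Q_{4R_j}}.\tag{5}$$

By (3) we can take $\beta=cr^{1/2}$ so that $\beta H_u\le1/2$. For $x\in Q_r$, put $H^x_u=H_u(\cdot-x)$ and $\phi^x_u=-\log(1-\beta H^x_u)$. Applying (P3) with $f=-\phi^x_u$ shows that

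$$M^x_u=\exp\Big\{\eta_0(\phi^x_0)-\eta_u(\phi^x_u)-\int_0^ub_s(\partial_s\phi^x_s)\,ds+\beta\int_0^ua_s\big(e^{\phi^x_s}(\partial_s+\Delta)H^x_s\big)\,ds\Big\}$$

is a supermartingale with $M^x_0=1$. Every bond touching the support of $\phi^x$ lies inside $Q_{R_k}$. So $M^x$ remains a supermartingale conditionally on $\mathcal F_k$.

Suppose that $b_t(x)>0$. By (P1), the site $x$ contributes nothing to the last integral, and (5) applies at every other site. Moreover

$$-\int_0^tb_s(\partial_s\phi^x_s)\,ds\ge b_t(\phi^x_0)\ge\beta\,b_t(H_0^x).$$

Since $Q_{3R_j}\subset x+Q_{4R_j}$, equations (3) and (5) give $\log M^x_t\ge\eta_0(\phi^x_0)+c\beta S_k$. With $f_x=\phi^x_0/\beta$, the event $b_t(Q_r)\ge1$ therefore implies

$$cS_k\le\max_{x\in Q_r}\beta^{-1}\log M^x_t+\max_{x\in Q_r}|\eta_0(f_x)|.\tag{6}$$

By Markov's inequality, the first maximum exceeds $\lambda\ge1$ with conditional probability at most $(2r+1)^de^{-\beta\lambda}\le Ce^{-c\lambda}$.

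The second maximum is independent of $\mathcal F_k$. The map $w\mapsto-\beta^{-1}\log(1-\beta w)$ is 2-Lipschitz on $[0,1/2\beta]$. Hence (3) and (4) give

$$\|f_0\|_\infty\le C,\qquad\|f_0\|_2^2\le Ck,\qquad\|f_x-f_{x'}\|_2\le C(|x-x'|/r)^{1/4}.$$

By (P4), $P(|\eta_0(f_0)|\ge Ck+\lambda)\le Ce^{-c\lambda}$.

Now join each $x\in Q_r$ to 0 through nets of mesh $2^{-i}r$, $i\ge0$. Level $i$ has at most $C2^{id}$ increments of $\eta_0(f_x)$. By (P4), each exceeds $2^{-i/8}\lambda$ in size with probability at most $C\exp(-c2^{i/8}\lambda)$. Summing over the levels gives, for $\lambda\ge1$,

$$P\big(\max_x|\eta_0(f_x-f_0)|>C\lambda\big)\le Ce^{-c\lambda}.$$

Together with (6), this proves the lemma. ∎

**The supply of charge to a box.** For $j\ge1$, let $\zeta^j$ be the system with the same clocks and initial charges, except that each site of $Q_{R_j}$ holds infinitely many B particles. Let $J^j_u$ be the number of A particles absorbed by this box up to time $u$. Define

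$$Y_j(u)=R_j^{-d/2}\Big[J^j_u+\sum_{y\notin Q_{R_j}}\psi_{R_j}(y)\,\zeta^j_u(y)\Big],\qquad Y_j=Y_j(t/2).$$

The variable $Y_j$ is $\mathcal F_j$-measurable, and $\zeta^j\le\eta$ by (P2).

**Lemma 2.** *(i) For each $\alpha>0$ there is $r_0(\alpha)$ such that, for $r\ge r_0(\alpha)$ and $j\ge1$,*

$$P(Y_j\le\alpha)\le C(\alpha)\,R_j^{d/2}\rho(t/2).$$

*(ii) For $k$ as in Lemma 1 and $\lambda\ge0$,*

$$P\Big(\sum_{1\le j<k}Y_j\ge C(S_k+k)+\lambda\ \Big|\ \mathcal F_k\Big)\le Ce^{-c\lambda}.$$

*Proof.* (i) Write $R=R_j$, $Q=Q_R$, $\psi=\psi_R$ and $s=t/2$. Conservation of charge in the absorbing system gives $R^{d/2}Y_j=\eta_0(Q^c)-\zeta^j_s(1-\psi)$. Conservation in the original system, with $\eta\ge\zeta^j$, then gives

$$-b_s(\psi)\le\eta_s(\psi)=\eta_0(1)-\eta_s(1-\psi)\le\eta_0(Q)+R^{d/2}Y_j.$$

The charge $\eta_0(Q)$ is independent of $Y_j$. By the central limit theorem, for large $R$ it lies below $-(\alpha+1)R^{d/2}$ with probability at least $c(\alpha)$. Thus

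$$CR^d\rho(s)\ge Eb_s(\psi)\ge c(\alpha)R^{d/2}P(Y_j\le\alpha).$$

(ii) A jump from $y$ to $z$ in $\zeta^j$ changes $Y_j(u)$ by $R_j^{-d/2}[\psi_{R_j}(z)-\psi_{R_j}(y)]$. We repeat the calculation in (P3), using $(\zeta^j)^+\le a$ and the bounds on the cutoff. It shows that the drift of $e^{Y_j(u)}$ is at most

$$CR_j^{-2-d/2}\,a_u(Q_{3R_j})\,e^{Y_j(u)}.$$

The bonds that can change $Y_j$ start outside $Q_{R_j}$ and lie within $Q_{3R_j}$. For different $j<k$ these sets of bonds are disjoint, and they all lie inside $Q_{R_k}$. Consequently

$$\exp\sum_{1\le j<k}\Big[Y_j(u)-Y_j(0)-CR_j^{-2-d/2}U_u(Q_{3R_j})\Big]$$

is a supermartingale conditionally on $\mathcal F_k$.

Finally, $\sum_{1\le j<k}Y_j(0)=\eta_0(f)$, where $f$ is supported in $Q_{R_k}$, $\|f\|_\infty\le1$ and $\|f\|_2^2\le Ck$. Markov's inequality at $u=t/2$ and (P4) finish the proof. ∎

## III. Results and discussion

**The density.** We first need

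$$\rho(t)\asymp t^{-d/4}\qquad(t\ge1).\tag{7}$$

This is the law proved in [12] for independent walkers in discrete time. We include a derivation that covers our two rules.

Lemma 1 with $k=1$ gives $\|b_s(Q_r)\|_n\le C_nr^{d/2}$ when $r^2\le s/2$. Cover a larger box by boxes of radius $\lfloor\sqrt{s/2}\rfloor$, or use $b_s\le b_0$ if $s<2$. We get

$$\|b_s(Q_R)\|_n\le C_nR^d(1+s)^{-d/4}\qquad(0\le s\le R^2).\tag{8}$$

This contains the upper bound in (7), and it implies $EU_t(0)\le Ct^{1-d/4}$.

For the lower bound take $R=\lceil\gamma\sqrt t\rceil$ and $\psi=\psi_R$. By (P3), $\eta_t(\psi)-\eta_0(\psi)$ equals $U_t(\Delta\psi)$ plus a martingale. Both $E|U_t(\Delta\psi)|$ and the variance of the martingale are at most

$$CR^{d-2}t^{1-d/4}\le C\gamma^{d/2-2}R^{d/2}.$$

On the other hand, the second and fourth moments of $\eta_0(\psi)$ show that its negative part has mean at least $cR^{d/2}$. Since $b_t(\psi)$ is at least the negative part of $\eta_t(\psi)$, a large fixed $\gamma$ gives $CR^d\rho(t)\ge cR^{d/2}$. This proves (7).

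**The immobile clusters.** Our main result is the following.

**Theorem 1.** *Let $t\ge1$, $1\le r\le\sqrt t$, $\xi=r/\sqrt t$ and $N=b_t(Q_r)$. Then*

$$P(N\ge1)\asymp\xi^{d/2},\qquad P(N\ge cr^{d/2})\ge c\,\xi^{d/2},$$

$$P(N\ge\lambda r^{d/2})\le Ce^{-c\lambda}\,\xi^{d/2}\quad\text{for all }\lambda>0.\tag{9}$$

*Consequently $EN^n\asymp r^{nd/2}\xi^{d/2}$ for every fixed $n>0$.*

*Proof.* Put $T_k=r^{-d/2}N+\sum_{1\le j<k}Y_j$. Lemmas 1 and 2(ii) give constants $c_1,C_1$ such that, for all real $\lambda$,

$$P(N\ge1,\ T_k\ge C_1k+\lambda\mid\mathcal F_k)\le Ce^{-c_1\lambda}.\tag{10}$$

Fix $\alpha$ with $c_1(\alpha-C_1)\ge d\log10$, and suppose first that $r_0(\alpha)\le r\le\sqrt{t/2}$.

Let $K$ be the largest integer with $R_{K-1}^2\le t/2$. Let $O_k=\{Y_k\le\alpha\}$ for $1\le k<K$, and let $O_K$ be the sure event. Then $O_k\in\mathcal F_k$, and

$$P(O_k)\le C(R_k/\sqrt t)^{d/2}=C\,10^{kd/2}\xi^{d/2}.$$

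For $k<K$ this follows from Lemma 2(i) and (7). For $k=K$ it holds because $R_K^2>t/2$.

Suppose that $N\ge\lambda r^{d/2}$ with $\lambda>0$, and let $k$ be the first index for which $O_k$ occurs. Then $N\ge1$ and $T_k\ge\lambda+(k-1)\alpha$. Conditioning on $\mathcal F_k$ and applying (10),

$$P(N\ge\lambda r^{d/2})\le C\sum_{k=1}^K10^{kd/2}\,\xi^{d/2}\,e^{-c_1[\lambda+(k-1)\alpha-C_1k]}\le Ce^{-c_1\lambda}\xi^{d/2}.$$

For $r<r_0$, enlarge the box to radius $r_0$. For $r>\sqrt{t/2}$, cover it by a bounded number of smaller boxes. For bounded $t$, use $b_t\le b_0$. This proves (9). The same covering extends (9) to $r$ up to any fixed multiple of $\sqrt t$.

Letting $\lambda\downarrow0$ gives $P(N\ge1)\le C\xi^{d/2}$. Integrating (9) gives the upper bounds on the moments.

By (7), $EN\ge cr^{d/2}\xi^{d/2}$. The event $N<\varepsilon r^{d/2}$ contributes at most $\varepsilon r^{d/2}P(N\ge1)$ to this mean, which is less than half of it for a small fixed $\varepsilon$. The Cauchy–Schwarz inequality now gives

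$$P(N\ge\varepsilon r^{d/2})\ge\frac{(EN)^2}{4EN^2}\ge c\,\xi^{d/2}.$$

All the lower bounds follow. ∎

The proof identifies the mechanism of the bunching. A box keeps a B only if the charge supplied to it is comparable, at most, with its own initial fluctuation $r^{d/2}$. When the supply is that small, the box has a fixed chance of keeping of order $r^{d/2}$ particles. The density then determines what fraction of the boxes can be occupied.

**The correlation functions.** For $x\ne0$ define

$$C_{BB}=\frac{E[b_t(0)b_t(x)]}{\rho(t)^2},\qquad C_{AA}=\frac{E[a_t(0)a_t(x)]}{\rho(t)^2},\qquad C_{AB}=\frac{E[b_t(0)a_t(x)]}{\rho(t)^2}.$$

Write $(X)_n=X(X-1)\cdots(X-n+1)$.

**Theorem 2.** *Let $t\ge1$, $1\le r\le\sqrt t$ and $\xi=r/\sqrt t$.*

*(a) A typical B has of order $r^{d/2}$ B particles within distance $r$:*

$$E[b_t(0)\,b_t(Q_r)]\asymp\rho(t)\,r^{d/2}.$$

*(b) For every finite set $D$ and integer $n\ge1$,*

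$$E\,(a_t(D))_n\le C_n\,(\rho(t)|D|)^n.$$

*(c) There is a constant $\ell\ge2$ such that*

$$\frac1t\int_t^{\ell t}E[b_s(0)\,a_s(Q_r)]\,ds\asymp\rho(t)^2\,r^d\,\xi^{2-d/2}.$$

The right sides of (a) and (c) are positive powers of $r$. For a large fixed integer $\gamma$ with $\gamma r\le\sqrt t$, we may therefore subtract the estimate at radius $r$ from that at radius $\gamma r$. This gives the first two relations in (1) as averages over $Q_{\gamma r}\setminus Q_r$. Taking $D=\{0,x\}$ and $n=2$ in (b) gives the third at every $x\neq0$.

*Proof of (a).* For nonnegative, jointly translation invariant fields $X$ and $X'$,

$$E[X(Q_r)X'(Q_r)]\le|Q_r|\,E[X(0)X'(Q_{2r})],\qquad |Q_r|\,E[X(0)X'(Q_r)]\le E[X(Q_r)X'(Q_{2r})].\tag{11}$$

Take $X=X'=b_t$ and use $EN^2\asymp r^{3d/2}t^{-d/4}$. For $r=1$, the lower bound follows from $b_t(0)^2\ge b_t(0)$. ∎

*Proof of (b).* Put $s=t/2$ and $R=\lceil\sqrt t\rceil$. We first show that

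$$\|a_s(Q_R)\|_n\le C_nR^{d/2}.\tag{12}$$

Let $\theta=R^{-d/2}$ and $\phi_u=\log(1+\theta P_{s-u}\psi_R)$. Then $(\partial_u+\Delta)e^{\phi_u}=0$. By (P3),

$$M=\exp\Big\{\eta_s(\phi_s)-\eta_0(\phi_0)+\int_0^sb_u(\partial_u\phi_u)\,du\Big\}$$

has mean at most one. Since $|\partial_u\phi_u|\le C\theta R^{-2}P_{s-u}\mathbf 1_{Q_{3R}}$, we obtain

$$a_s(\phi_s)\le b_s(\phi_s)+\eta_0(\phi_0)+(\log M)^++C\theta R^{-2}\int_0^sb_u(P_{s-u}\mathbf 1_{Q_{3R}})\,du.$$

Each term on the right is bounded in $L^n$:

- The first is bounded by (8).
- The second is bounded by (P4), because $\|\phi_0\|_2\le C$.
- The third has an exponential tail, by Markov's inequality.
- In the fourth, $P_{s-u}\mathbf 1_{Q_{3R}}$ is an average of translates of $\mathbf 1_{Q_{3R}}$. So (8) bounds its norm by $C_nR^{d/2-2}s^{1-d/4}\le C_n$.

As $\phi_s\ge c\theta$ on $Q_R$, this proves (12).

Now delete all B particles at time $s$, keep the same clocks, and call the resulting system $\bar a$. By (P2), $a_v\le\bar a_v$ for $v\ge s$. Furthermore,

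$$E[(\bar a_v(D))_n\mid\eta_s]\le\big(a_s(P_{v-s}\mathbf 1_D)\big)^n.$$

Under (I), this is the factorial moment bound for a sum of independent indicators. Under (E), it follows from Liggett's inequality [15, Ch. VIII, Prop. 1.7]: in symmetric exclusion started from a fixed configuration, the probability that given distinct sites are all occupied is at most the product of their occupation probabilities.

For $v\ge t$, the kernel $p_{v-s}$ is an average of translates of $p_s$. In turn, $p_s$ is at most $CR^{-d}$ times an average of translates of $\mathbf 1_{Q_R}$. Minkowski's inequality and (12) give

$$E\,(\bar a_v(D))_n\le C_n(|D|\,t^{-d/4})^n\qquad(v\ge t).\tag{13}$$

Taking $v=t$ proves (b). ∎

*Proof of (c).* Denote the integral by $I$. By (7), we must show that $I\asymp t^{-d/4}r^{2+d/2}$.

*Lower bound.* Let $r\ge6$, $m=\lfloor r/6\rfloor$ and $\psi=\psi_m$. Consider

$$F=b(\psi)^2-2a(\psi)b(\psi).$$

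A jump from $y$ to $z$ without reaction changes $F$ by $-2b(\psi)[\psi(z)-\psi(y)]$. A reaction adds to this the term $\psi(z)\{\psi(z)+2[a(\psi)-\psi(y)]\}$, which is nonnegative. Hence $\mathcal LF\ge-2b(\psi)a(\Delta\psi)$.

Put $Z_u=E[b_u(Q_{3m})a_u(Q_{3m})]$. Integrating from $s\in[t,2t]$ to $\ell t$ gives

$$E\,b_{2t}(Q_m)^2-E\,b_{\ell t}(Q_{2m})^2\le2Z_s+Cm^{-2}\int_t^{\ell t}Z_u\,du.$$

By Theorem 1, the left side is at least $cm^{3d/2}t^{-d/4}$ if $\ell$ is a large constant. Average over $s$, and use $1/t\le m^{-2}$ and (11). This gives $I\ge cm^{2+d/2}t^{-d/4}$.

For $r<6$, the reaction rate at the origin is at most $b(0)a(Q_1)$. So $I\ge\rho(t)-\rho(\ell t)\ge ct^{-d/4}$ for large $\ell$.

*Upper bound.* Let $\tau_i$ be the first time at which $b(0)<i$, so that $b_s(0)=\sum_{i\ge1}\mathbf 1\{s<\tau_i\}$. Before $\tau_i$ the origin holds no A. During this period, by (2) and (P3), $\eta(G^r)$ has drift at least $cr^{-d}a(Q_r)$. Apply optional stopping between $t$ and $\min(\tau_i,\ell t)$ on the event $\tau_i>t$, and sum over $i$:

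$$cr^{-d}I\le E\Big[b_t(0)\Big(b_t(G^r)+\sup_{t\le s\le\ell t}a_s(G^r)\Big)\Big].\tag{14}$$

The usual Green function bounds give $G^r\le C\sum_mm^{2-d}\mathbf 1_{Q_m}$, where $m$ runs over the powers of two up to $16r$. We claim that, for each such $m$,

$$E\Big[b_t(0)\Big(b_t(Q_m)+\sup_{t\le s\le\ell t}a_s(Q_m)\Big)\Big]\le Ct^{-d/4}m^{d/2}.\tag{15}$$

Since $d<4$, summing (15) bounds the right side of (14) by $Ct^{-d/4}r^{2-d/2}$, as required.

The B term in (15) is bounded as in (a). For the A term, put $\xi_m=m/\sqrt t\le16$ and $a^*=\sup_{t\le s\le\ell t}a_s(Q_{2m})$. Divide $[t,\ell t]$ into at most $C\xi_m^{-2}$ intervals of length at most $m^2$.

Consider an interval with right endpoint $v$, and let $X=\bar a_v(Q_{3m})$. At any time $s$ in the interval, the conditional mean of $X$ given the past is

$$\bar a_s(P_{v-s}\mathbf 1_{Q_{3m}})\ge c\,a_s(Q_{2m}).$$

Also, (13) with $n=5$ gives

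$$E[X^2;\ X>10m^{d/2}]\le Cm^{-3d/2}E(X)_5\le Cm^d\xi_m^{5d/2}.$$

Apply Doob's $L^2$ inequality to the conditional means of $X\mathbf 1\{X>10m^{d/2}\}$, and sum over the intervals. For a suitable constant $C_2$,

$$E\big[(a^*-C_2m^{d/2})_+^2\big]\le Cm^d\xi_m^{5d/2-2}\le Cm^d\xi_m^{d/2}.$$

By (11), the Cauchy–Schwarz inequality and Theorem 1, the A term is at most

$$Cm^{-d}E[b_t(Q_m)\,a^*]\le Cm^{d/2}\rho(t)+Cm^{-d}\cdot m^d\xi_m^{d/2}\le Ct^{-d/4}m^{d/2}.$$

This proves (15). ∎

Theorem 2 accounts for the contrast between dimensions seen in [5]. At a fixed short distance, the B-B function grows as $t^{1/4}$ in one dimension and as $t^{1/2}$ in two, while the A-A function does not grow at all. The larger number of nearest neighbors was suggested in [5] as a possible cause. In the proof, that number enters only the constants, and the exponent comes from the size of the charge fluctuations.

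**The shape of the clusters.** Theorem 1 has two geometric consequences.

**Corollary.** *(i) For $d=1$ and $1\le r\le c\sqrt t$, the fraction of gaps between consecutive B sites that are longer than $r$ is of order $r^{-1/2}$.*

*(ii) For $d\le3$, the random measures $\nu_t=t^{-d/4}\sum_xb_t(x)\delta_{x/\sqrt t}$, $t\ge1$, are tight in the vague topology. Every subsequential limit $\nu$ as $t\to\infty$ is nonzero with positive probability. Almost surely on that event, its support has Hausdorff dimension $d/2$.*

*Proof.* (i) Let $\Gamma(i)$ be the probability that the origin holds a B and the next $i$ sites do not. Decomposing according to the rightmost B in $Q_r$ gives

$$\sum_{i=0}^{2r}\Gamma(i)=P(N\ge1)\asymp r^{1/2}t^{-1/4}.$$

Since $\Gamma$ is nonincreasing, $\Gamma(0)\asymp t^{-1/4}$ and $\Gamma(r)\le Cr^{-1/2}t^{-1/4}$. Subtracting the sum at $r$ from the sum at a large fixed multiple of $r$ gives the matching lower bound on $\Gamma(r)$. The required fraction is $\Gamma(r)/\Gamma(0)$.

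(ii) Tightness follows from (7). Theorem 1 with $r=\lfloor\sqrt t\rfloor$ gives $P(\nu([-1,1]^d)\ge c)\ge c$.

Let $D$ be an open cube of side $\delta\le1$. Theorem 1 and the lower semicontinuity of $\nu\mapsto\nu(D)$ give

$$P(\nu(D)>0)\le C\delta^{d/2},\qquad E\,\nu(D)^2\le C\delta^{3d/2}.$$

By the first bound, the support within a unit cube is covered by at most $C\delta^{-d/2}$ such cubes on average. Fatou's lemma shows that its $d/2$-dimensional Hausdorff measure is finite almost surely.

By the second bound, the pairs of points in a unit cube at distance at most $\delta$ have mean $\nu\otimes\nu$ mass at most $C\delta^{d/2}$. Hence $\iint|x-y|^{-\sigma}\,d\nu\,d\nu$ over that cube is finite almost surely for each $\sigma<d/2$. Finite $\sigma$-energy of a nonzero measure forces its support to have dimension at least $\sigma$ (Frostman's criterion [16]). ∎

Part (i) is the cumulative form of the $x^{-3/2}$ law of Leyvraz and Redner [6].

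## IV. Summary

We have shown that the dense clusters of immobile particles observed in [5] are fractals, of dimension 1/2, 1 and 3/2 in one, two and three dimensions. They occupy a fraction of order $(r/\sqrt t)^{d/2}$ of the boxes of size $r$, at every scale up to the diffusion length. The mobile particles do not bunch: their factorial moments are bounded by constant multiples of the Poisson values. Around an immobile particle they are depleted, with exponent $2-d/2$.

The results concern continuous time and determine orders of magnitude, not amplitudes. The B-B and A-B functions are obtained as shell averages, the latter also as a time average. We have not treated a small positive mobility $\mu$ of the B particles. In that case we expect the fractal range to be cut off below the length $\sqrt{\mu t}$.

## References

1. A. A. Ovchinnikov and Ya. B. Zeldovich, Chem. Phys. **28**, 215 (1978).
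2. D. Toussaint and F. Wilczek, J. Chem. Phys. **78**, 2642 (1983).
3. M. Bramson and J. L. Lebowitz, J. Stat. Phys. **62**, 297 (1991).
4. M. Bramson and J. L. Lebowitz, Ann. Appl. Probab. **11**, 121 (2001).
5. P. Argyrakis and R. Kopelman, arXiv:1209.2634 (2012).
6. F. Leyvraz and S. Redner, Phys. Rev. A **46**, 3132 (1992).
7. P. L. Krapivsky, *Dynamic space filling*, arXiv:2506.01128 (2025).
8. Ya. G. Sinai, Commun. Math. Phys. **148**, 601 (1992).
9. M. Damron, J. Gravner, M. Junge, H. Lyu and D. Sivakoff, Ann. Appl. Probab. **29**, 2089 (2019).
10. M. Cabezas, L. T. Rolla and V. Sidoravicius, Probab. Theory Relat. Fields **170**, 587 (2018).
11. T. Johnson, M. Junge, H. Lyu and D. Sivakoff, *Particle density in diffusion-limited annihilating systems*, arXiv:2005.06018.
12. A. Bou-Rabee and C. Panagiotis, *Sharpness and critical scaling of parking*, arXiv:2609.02820 (2026).
13. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
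14. L. A. Caffarelli, J. Fourier Anal. Appl. **4**, 383 (1998).
15. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
16. K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications* (Wiley, 1990).
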